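\documentclass[11pt, reqno, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fine}{\mathrm{fine}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
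\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[]{Fine quasiconformality in metric spaces and without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lahti proved that a planar homeomorphism with suitably integrable fine distortion is a Sobolev mapping. We extend this, with a lower limit in the distortion, to Borel injections on complete Ahlfors $Q$-regular spaces with a $Q$-Poincar\'e inequality. In $\R^n$ we determine the exponents for which such an injection must be a homeomorphism. For continuous injections no Poincar\'e inequality is needed, except when the lower limit is combined with the critical exponent. In that case we give a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

The metric definition of quasiconformality requires of a homeomorphism $f$ of $\R^n$, $n\ge2$, a uniform bound on
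\[
K_f(x):=\limsup_{r\to0}\left(\frac{\diam f(B(x,r))^n}{|f(B(x,r))|}\right)^{1/(n-1)},
\]
or on the closely related linear dilatation. Much less is known to suffice. Gehring \cite{Ge} allowed exceptional sets, Heinonen--Koskela \cite{HK} replaced the upper limit by a lower limit, and Kallunki--Koskela \cite{KK} did both. Koskela--Rogovin \cite{KR} deduced Sobolev regularity from integrability of the distortion, and Ntalampekos \cite{Nt} replaced balls by uncentered sets. In Ahlfors regular metric spaces, Balogh--Koskela--Rogovin \cite{BKR} and Williams \cite{Wi} deduced Sobolev regularity from bounds on the lower linear dilatation, with no Poincar\'e inequality; see also \cite{EKN,KW,LZ}.

These results control the image of a whole neighborhood of $x$. Lahti \cite{L1} introduced the smaller quantity $K_f^{\fine}$, in which a $1$-thin set may be discarded before the diameter is taken. He proved that a homeomorphism $f$ of $\R^2$ is in $W^{1,p}_{\loc}$, $1\le p\le2$, if $K_f^{\fine}\in L^{p/(2-p)}_{\loc}$ and $K_f^{\fine}$ is finite outside a set of $\sigma$-finite length. For $p=2$ the mapping is quasiconformal. He asked whether a lower limit suffices, and whether the theorem extends to higher dimensions and to metric measure spaces. We answer these questions, and we also remove the assumption that $f$ is a homeomorphism.

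Throughout, $(X,d,\mu)$ is a complete Ahlfors $Q$-regular space with $Q>1$, $\Om\subset X$ is open, and $(Y,d_Y)$ is a complete separable metric space with a Borel measure $\nu$. In $\R^n$ we use Lebesgue measure. By the Lusin--Souslin theorem, an injective Borel mapping $f\colon\Om\to Y$ defines a Borel measure
\[
m(A):=\nu(f(A)).
\]
We call such $f$ \emph{admissible} if $m$ is finite on compact subsets of $\Om$. We write $J_f$ for the density of $m$ with respect to $\mu$. Following \cite{L1}, let
\[
K_{f,U}(x,r):=\left(\frac{\diam f(B(x,r)\cap U)^Q}{m(B(x,r))}\right)^{1/(Q-1)},
\]
with the value $\infty$ if the denominator vanishes. Define
\[
K_f^{\ap}(x):=\inf_U\limsup_{r\to0}K_{f,U}(x,r),\qquad
k_f^{\ap}(x):=\inf_U\liminf_{r\to0}K_{f,U}(x,r),
\]
where $U$ ranges over the measurable sets that contain $x$ and have density one at $x$. In $\R^n$, using $1$-finely open sets $U\ni x$ instead gives $K_f^{\fine}$ and $k_f^{\fine}$. Finally, for $0<\eps<1$ let
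\[
k_f^{\eps}(x):=\liminf_{r\to0}\ \inf\big\{K_{f,U}(x,r)\colon \mu(B(x,r)\setminus U)\le\eps\mu(B(x,r))\big\}.
\]
Here a fixed proportion of the ball may be discarded, including its center. We have $k_f^\eps\le k_f^{\ap}\le K_f^{\ap}$. In $\R^n$ also $k_f^{\ap}\le k_f^{\fine}\le K_f^{\fine}$.

Given $1\le p\le Q$, let $p^*:=Qp/(Q-p)$, with $Q^*:=\infty$. For $k$ equal to one of the above distortions and for $E\subset\Om$, we consider the condition
\begin{equation}\label{eq:hyp}
k<\infty\ \text{ in }\Om\setminus E,\qquad k\le h\ \text{ a.e., where }h\in L_{\loc}^{p^*(Q-1)/Q}(\Om).
\end{equation}
Our main result is the following. The Newton--Sobolev space $N^{1,p}$ and the minimal weak upper gradient $g_f$ are recalled in Section \ref{sec:prelis}.

\begin{theorem}\label{thm:PI}
Let $1\le q\le p\le Q$ and let $X$ support a $q$-Poincar\'e inequality. There is $\eps>0$, depending only on $q$ and the data of $X$, with the following property. Let $f\colon\Om\to Y$ be admissible, and let $k_f^\eps$ satisfy \eqref{eq:hyp} with a set $E$ of $\sigma$-finite $\cH^{Q-q}$-measure. If $q=1$, assume also that $f$ is approximately continuous at each point of $E$. Then $f$ agrees a.e.\ with a mapping in $N^{1,p}_{\loc}(\Om;Y)$, and
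\begin{equation}\label{eq:concl}
g_f^Q\le Ch^{Q-1}J_f\quad\text{a.e. in }\Om.
\end{equation}
\end{theorem}

The extra assumption for $q=1$ excludes jumps across hypersurfaces. For $p=Q$, \eqref{eq:concl} is the distortion inequality of analytic quasiconformality. The case $q=Q$ covers all complete $Q$-regular Loewner spaces.

In Euclidean spaces, the topological hypothesis of \cite{L1} can often be turned into a conclusion. Quasiconformal mappings are allowed to reverse orientation.

\begin{theorem}\label{thm:Rn}
Let $\Om\subset\R^n$ be open, $n\ge2$, $1\le p\le n$, and let $f\colon\Om\to\R^n$ be admissible. Let $k_f^{\fine}$ satisfy \eqref{eq:hyp} with a set $E$ of $\sigma$-finite $\cH^{n-1}$-measure, at each point of which $f$ is $1$-finely continuous. Then $f\in W^{1,p}_{\loc}(\Om;\R^n)$. Moreover:
\begin{enumerate}
\item if $p=n$, then $f$ is a quasiconformal homeomorphism onto an open set, and $k_f^{\fine}=K_f$ a.e.;
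\item if $n=2$, then $f$ is a homeomorphism onto an open set, for every $p$;
\item if $n\ge3$ and $p<n$, then $f$ can be discontinuous, even when $E=\emptyset$.
\end{enumerate}
\end{theorem}

The proof also gives a criterion for quasiconformality that involves no continuity of any kind.

\begin{corollary}\label{cor:Rn}
There is $\eps=\eps(n)>0$ such that every admissible $f\colon\R^n\to\R^n$ with $\sup_x k_f^\eps(x)<\infty$ agrees a.e.\ with a quasiconformal homeomorphism.
\end{corollary}

For continuous mappings we can work without a Poincar\'e inequality, as in \cite{BKR,Wi}.

\begin{theorem}\label{thm:noPI}
Let $1\le p\le Q$ and let $f\colon\Om\to Y$ be admissible and continuous. Let $k:=k_f^{\ap}$ if $p<Q$, and $k:=K_f^{\ap}$ if $p=Q$. If \eqref{eq:hyp} holds with a set $E$ of $\sigma$-finite $\cH^{Q-p}$-measure, then $f\in N^{1,p}_{\loc}(\Om;Y)$ and \eqref{eq:concl} holds.
\end{theorem}

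For the linear dilatation, the lower limit suffices also when $p=Q$ \cite{Wi}. One might expect the same in Theorem \ref{thm:noPI}, but this is false.

\begin{theorem}\label{thm:counter}
For every $Q>1$ there are compact Ahlfors $Q$-regular spaces $X,Y$ and a homeomorphism $f\colon X\to Y$ such that $\sup_x k_f^{\ap}(x)<\infty$, but $f$ does not agree a.e.\ with any mapping in $N^{1,Q}(X;Y)$.
\end{theorem}

Apart from \cite{L1}, the closest earlier works are the following. Lahti \cite{L3} and Lahti--Li \cite{LL} study generalized Lipschitz numbers. The latter paper characterizes Newtonian functions by an upper limit in which sets of small relative $1$-capacity are discarded, assuming a $1$-Poincar\'e inequality. Wen--Zhou \cite{WZ} obtain Sobolev regularity of a homeomorphism of $\R^n$ from a bound for its oscillation on a large portion of \emph{every} ball. They use the maximal function $(\cM m)^{1/n}$, as we do in Lemma \ref{lem:majorant}.

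We deduce the case $q=1$ of Theorem \ref{thm:PI} from Lahti's Federer-type theorem \cite{L2}. That theorem requires a $1$-Poincar\'e inequality, and for $q>1$ we replace it by Proposition \ref{prop:key}. The absorption step in its proof is in the spirit of \cite{KZ,EB}, and the iteration resembles the construction of strong boundary points in \cite{L2}.

\section{Preliminaries}\label{sec:prelis}

We refer to \cite{HKST} for analysis on metric spaces. Balls are open and have a specified center and radius, and $tB(x,r):=B(x,tr)$. Ahlfors regularity means that $C_A^{-1}r^Q\le\mu(B(x,r))\le C_Ar^Q$ for $0<r<\diam X$. Thus $\mu$ is doubling and $X$ is proper. The letter $C$ denotes constants that depend only on the exponents and on the data of $X$, that is, on $C_A$ and on the Poincar\'e constants when these are present. We write $|\cdot|$ for Lebesgue measure, also on $\R$.

A Borel function $G\ge0$ is an upper gradient of $f$ if $d_Y(f(x),f(y))\le\int_\gamma G\,ds$ for every rectifiable curve $\gamma$ with end points $x,y$. For bounded open $W$, the space $N^{1,p}(W;Y)$ consists of the measurable mappings with $d_Y(f,y_0)\in L^p(W)$ that have an upper gradient in $L^p(W)$. The minimal $p$-weak upper gradient is denoted by $g_f$. The space $X$ supports a $q$-Poincar\'e inequality if there are $C_P,\lambda\ge1$ such that
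\[
\fint_B|u-u_B|\,d\mu\le C_Pr\Big(\fint_{\lambda B}G^q\,d\mu\Big)^{1/q}
\]
for all balls $B$ of radius $r$, all $u\in L^1_{\loc}(X)$, and all upper gradients $G$ of $u$. We use the following known results.

\begin{enumerate}
\item[(A)] A $q$-Poincar\'e inequality with $q>1$ implies a $q_0$-Poincar\'e inequality for some $1\le q_0<q$, quantitatively \cite{KZ}.
\item[(B)] Suppose $u,w\in L^p(B)$ and, for all $x,y\in B$ outside a null set,
\begin{equation}\label{eq:Haj}
|u(x)-u(y)|\le Cd(x,y)(w(x)+w(y)).
\end{equation}
Then $u$ has a representative in $N^{1,p}(B)$ with $g_u\le Cw$ \cite{JSYY}.
\item[(C)] Let $f\colon B\to Y$ be measurable and $G\in L^p(B)$. Suppose that for each $1$-Lipschitz $\varphi\colon Y\to\R$, the function $\varphi\circ f$ has a representative in $N^{1,p}(B)$ with $g_{\varphi\circ f}\le G$. Then $f$ has a representative in $N^{1,p}(B;Y)$ with $g_f\le G$ \cite[Theorem 7.1.20]{HKST}.
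\item[(D)] Let $X$ support a $1$-Poincar\'e inequality, and let $W\subset X$ be open. Denote by $\Sigma F$ the set of points where both $F$ and $X\setminus F$ have lower density at least $c_0$. If $c_0>0$ is small enough in terms of the data, then the perimeter of every measurable set $F$ satisfies $P(F,W)\le C\cH^{Q-1}(\Sigma F\cap W)$. This is \cite[Theorem 1.1]{L2} combined with \cite[Theorems 5.3, 5.4]{Am}. The total variation satisfies $\|Du\|(W)=\int_\R P(\{u>t\},W)\,dt$ \cite{Mi}. If $u\in \mathrm{BV}(W)$ and $\|Du\|\le G\,d\mu$ with $G\in L^1(W)$, then $u$ has a representative in $N^{1,1}(W)$ with $g_u\le CG$ \cite[Theorem 4.6]{HKLL}.
\end{enumerate}

A set $A\subset\R^n$ is $1$-thin at $x$ if $\capa_1(A\cap B(x,r))=o(r^{n-1})$, where $\capa_1$ is the Sobolev $1$-capacity. A set $U$ is $1$-finely open if its complement is $1$-thin at each point of $U$. A set that is $1$-thin at $x$ has density zero there \cite[Section 2]{L1}.

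Let $\cM$ be the uncentered maximal operator, acting on functions and on finite measures. Maximal functions are lower semicontinuous, and $\cM$ is of weak type $(1,1)$ and bounded on $L^s$ for $1<s\le\infty$. For a finite measure $\zeta$ and $0<\theta<1$ we have the Coifman--Rochberg inequality \cite{CR}
\begin{equation}\label{eq:CR}
\fint_B(\cM\zeta)^\theta\,d\mu\le C\inf_B(\cM\zeta)^\theta .
\end{equation}
It follows by applying the weak type estimate to $\zeta|_{3B}$ and noting that $\cM(\zeta|_{X\setminus3B})(y)\le C\cM\zeta(x)$ for $x,y\in B$.

We also use a standard duality argument, cf.\ \cite{Bo}. Let $B_i$ be balls, let $D_i\subset B_i$ be measurable with $\mu(B_i)\le C\mu(D_i)$, and let $t_i\ge0$. Put $G:=\sum t_i\chi_{B_i}$ and $F:=\sum t_i\chi_{D_i}$. For $\phi\ge0$ we have $\int_{B_i}\phi\,d\mu\le C\int_{D_i}\cM\phi\,d\mu$. Hence
\begin{equation}\label{eq:dual}
\int_X G\phi\,d\mu\le C\int_X F\,\cM\phi\,d\mu,\qquad\text{and so}\quad\|G\|_{L^s}\le C\|F\|_{L^s}\ \text{ for }1\le s<\infty.
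\end{equation}

Let $f$ be admissible and let $h$ be as in \eqref{eq:hyp}. We have $m(B(x,r))/\mu(B(x,r))\to J_f(x)$ a.e., and $J_f\in L^1_{\loc}(\Om)$. By H\"older's inequality,
\begin{equation}\label{eq:g}
g:=(C_Ah^{Q-1}J_f)^{1/Q}\in L^p_{\loc}(\Om).
\end{equation}
The next lemma converts \eqref{eq:hyp} into a condition involving a single function $\rho$.

\begin{lemma}\label{lem:majorant}
Let $W\Subset\Om$ be open, and let $1\le s\le p$ with $s<Q$. Let $\omega(x,r)\ge0$ be defined whenever $B(x,r)\subset W$. Suppose that $\liminf_{r\to0}\omega(x,r)^Q/m(B(x,r))$ is finite in $W\setminus E$ and at most $h(x)^{Q-1}$ a.e. Then for each $\eta>0$ there is a Borel function $\rho\ge0$, vanishing outside $W$, such that $\|\rho-g\|_{L^s(W)}<\eta$ and, for every $x\in W\setminus E$,
\begin{equation}\label{eq:majorant}
\omega(x,r)<r\inf_{B(x,r)}\rho\quad\text{for arbitrarily small }r>0.
\end{equation}
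We can have \eqref{eq:majorant} for all $x\in W$ if $\omega(x,r)\le\bar\omega(r)$, where either
\begin{enumerate}
\item[(i)] $\bar\omega$ is bounded and $\cH^{Q-s}(E)=0$, or
\item[(ii)] $\bar\omega(r)\to0$ as $r\to0$ and $E$ has $\sigma$-finite $\cH^{Q-s}$-measure.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\liminf_{r\to0}\omega(x,r)/r\le g(x)$ a.e. The Vitali--Carath\'eodory theorem gives a lower semicontinuous $\rho_1$ on $W$ with $\rho_1>g$ a.e., $\inf_W\rho_1>0$, and $\|\rho_1-g\|_{L^s(W)}<\eta/3$. It satisfies \eqref{eq:majorant} outside a null set $N$.

Since $s<Q$, the function $v:=\cM(m|_W)^{1/Q}$ is in $L^s(W)$ by \eqref{eq:CR}. Choose open sets $N\subset V_j\subset W$ so small that $\rho_2:=v\sum_j\chi_{V_j}$ has norm less than $\eta/3$. Given $x\in N$ and $l\in\N$, for all small $r$ we have
\[
r\inf_{B(x,r)}\rho_2\ge l\,C_A^{-1/Q}m(B(x,r))^{1/Q}.
\]
So $\rho_1+\rho_2$ satisfies \eqref{eq:majorant} in $W\setminus E$.

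In case (i) or (ii), write $E\cap W=\bigcup_iE_i$ with $\cH^{Q-s}(E_i)<\infty$. For each $i,j$ we can cover $E_i$ by balls $B_l$ of radii $r_l<1/j$ with $\sum_l\bar\omega(r_l)^sr_l^{Q-s}$ as small as we wish. We can thus arrange that $\rho_{i,j}:=\sup_l\bar\omega(r_l)r_l^{-1}\chi_{2B_l\cap W}$ has norm less than $2^{-i-j}\eta/3$. If $x\in B_l$, then $B(x,r_l)\subset2B_l$. Hence $\rho_1+\rho_2+\sum_{i,j}\rho_{i,j}$ satisfies \eqref{eq:majorant} on $E\cap W$ as well.
\end{proof}

\section{Proof of Theorem \ref{thm:PI}}

For a real-valued Borel function $u$ and a ball $B$, let $\osc_\eps(u,B)$ be the infimum of the lengths of the closed intervals $I$ with $\mu(B\setminus u^{-1}(I))\le\eps\mu(B)$. The following proposition passes from control of this quantity along one sequence of radii at each point to control at all scales.

\begin{proposition}\label{prop:key}
Let $1\le q_0<s<\infty$ and let $X$ support a $q_0$-Poincar\'e inequality. There is $\eps>0$, depending only on $q_0$, $s$ and the data, with the following property. Let $u$ be a bounded Borel function on an open set $W$, let $0\le\rho\in L^s(X)$, and suppose that for every $x\in W$,
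\[
\osc_\eps(u,B(x,r))<r\inf_{B(x,r)}\rho\quad\text{for arbitrarily small }r>0.
\]
Then \eqref{eq:Haj} holds with $w:=\cM(\rho^s)^{1/s}$ for all Lebesgue points $x,y$ of $u$ such that $B(x,6\lambda d(x,y))\subset W$.
\end{proposition}

\begin{proof}
The function $w$ is positive and lower semicontinuous, and $\inf_Bw\ge\inf_B\rho$ for every ball $B$. Fix $q_1\in(q_0,s)$. By \eqref{eq:CR},
\begin{equation}\label{eq:A1}
\Big(\fint_Bw^{q_1}\,d\mu\Big)^{1/q_1}\le C\inf_Bw<\infty .
\end{equation}
By doubling, fix $0<\beta<1/2$ such that $\mu(B')>2\beta\mu(B)$ whenever $B'\subset B$ are balls and the radius of $B'$ is at least a quarter of that of $B$. Let $\med B'$ denote a fixed median of $u$ on $B'$. For such $B'\subset B\subset W$ and any closed interval $I$,
\begin{equation}\label{eq:median}
\mu(B\setminus u^{-1}(I))\le\beta\mu(B)\quad\Longrightarrow\quad\med B'\in I.
\end{equation}

Put $\Lambda:=\lambda+6$ and $T:=2\lambda+4$. We will choose first $\alpha\ge\Lambda T$ and then a small $\eps$; the constants $C$ in Steps 1--3 depend on neither. Call a ball $B$ of radius $r$
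\begin{align*}
&\text{\emph{good} if }\ \Lambda B\subset W\ \text{ and }\ \osc_\eps(u,\Lambda B)<\Lambda r\inf_{\Lambda B}w,\\
&\text{\emph{bad} if }\ 3\lambda B\subset W\ \text{ and }\ \osc_\beta(u,B)\ge\alpha r\inf_Bw.
\end{align*}
Every point of $W$ is the center of arbitrarily small good balls. We will show that there are no bad balls.

\emph{Step 1: a scale function.} Suppose $B_0=B(x_0,r_0)$ is bad. Let $\Phi:=\inf_{B_0}w$ and $K:=\{x\colon d(x,x_0)\le\lambda r_0\}$, and define
\begin{equation}\label{eq:sigma}
\sigma(x):=\tfrac1{10}\sup\{R-d(x,z)\colon B(z,R)\text{ is good},\ R\le Tr_0\}.
\end{equation}
This function is $\frac1{10}$-Lipschitz, and it is positive on $W$.

Suppose a good ball $B(z,R)$ with $r_0\le R\le Tr_0$ meets $K$. Then $B_0\subset B(z,\Lambda R)$ and $\mu(B(z,\Lambda R))\le C\mu(B_0)$. For small $\eps$ this gives $\osc_\beta(u,B_0)<\Lambda Tr_0\Phi$, which is impossible as $B_0$ is bad. So all balls in \eqref{eq:sigma} that meet $K$ have $R<r_0$, and $\sigma\le r_0/10$ on $K$.

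Write $P(x):=B(x,\sigma(x))$. For $x\in K$ we have $9\lambda P(x)\subset3\lambda B_0\subset W$. We claim that
\begin{equation}\label{eq:claim}
3P(x)\text{ is bad for some }x\in K.
\end{equation}
In Steps 2 and 3 we assume the contrary and derive a contradiction.

\emph{Step 2: choice of a curve.} For $x\in K$, the ball $3P(x)$ lies in a good ball of radius less than $r_0$. The $5$-covering theorem gives disjoint good balls $B_i=B(z_i,R_i)\subset(\lambda+2)B_0$, $i\ge1$, with $R_i<r_0$, such that each $3P(x)$, $x\in K$, lies in some $5B_i$. Choose closed intervals $I_i$ with
\[
|I_i|<\Lambda R_i\inf_{\Lambda B_i}w,\qquad\mu(\Lambda B_i\setminus u^{-1}(I_i))\le\eps\mu(\Lambda B_i).
\]
Let $N:=\bigcup_i(\Lambda B_i\setminus u^{-1}(I_i))$ and $Z:=\{\cM\chi_N>\beta\}$. The set $Z$ is open. By disjointness and the weak type estimate, $\mu(N\cup Z)\le C\eps\mu(B_0)$. The function
\[
H:=w+3\alpha w\chi_Z+\sum_i\frac{|I_i|}{R_i}\chi_{6B_i}
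\]
is lower semicontinuous, with a positive lower bound on $K$. We estimate its second term by H\"older's inequality. For the third we use \eqref{eq:dual} and $\sum_iR_i^{-1}|I_i|\chi_{B_i}\le\Lambda w\chi_{(\lambda+2)B_0}$. Together with \eqref{eq:A1} this gives
\begin{equation}\label{eq:H}
\Big(\fint_{\lambda B_0}H^{q_0}\,d\mu\Big)^{1/q_0}\le C(1+\alpha\eps^\theta)\Phi,\qquad\theta:=\frac1{q_0}-\frac1{q_1}.
\end{equation}

Choose quantiles $a\le b$ of $u$ on $B_0$ such that $\{u<a\}$ and $\{u>b\}$ each occupy at most the proportion $\beta/2$ of $B_0$, while $\{u\le a\}$ and $\{u\ge b\}$ each occupy at least that proportion. Then
\begin{equation}\label{eq:ba}
b-a\ge\osc_\beta(u,B_0)\ge\alpha r_0\Phi .
\end{equation}
By \eqref{eq:A1} and Chebyshev's inequality, for small $\eps$ there are compact sets $F_0\subset B_0\cap\{u\le a\}$ and $F_1\subset B_0\cap\{u\ge b\}$ of measure at least $\beta\mu(B_0)/4$, which avoid $N\cup Z$ and on which $w\le C\Phi$.

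Let $v(x)$ be the infimum of $\int_\gamma H\,ds$ over the rectifiable curves in $K$ from $F_0$ to $x$, with $\inf\emptyset=\infty$. By the Arzel\`a--Ascoli theorem, $v$ is lower semicontinuous. The function equal to $H$ on $K$ and to $\infty$ elsewhere is an upper gradient of each truncation $\min\{v,D\}$. For finite $0\le D\le\inf_{F_1}v$, this truncation equals $0$ on $F_0$ and $D$ on $F_1$. The Poincar\'e inequality and \eqref{eq:H} therefore give $D\le C(1+\alpha\eps^\theta)r_0\Phi$. So there is a curve $\gamma\colon[0,\ell]\to K$, parametrized by arc length, from some $x\in F_0$ to some $y\in F_1$, with
\begin{equation}\label{eq:curve}
\int_\gamma H\,ds\le C(1+\alpha\eps^\theta)r_0\Phi .
\end{equation}

\emph{Step 3: the oscillation along the curve.} If $\gamma\subset6B_i$ for some $i$, then $u(x),u(y)\in I_i$, because $x,y\notin N$. In this case $b-a\le\Lambda r_0w(x)\le Cr_0\Phi$.

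Otherwise, $\gamma$ has length at least $R_i$ in $6B_i$ whenever it meets $5B_i$. Put $t_0:=0$ and $t_{j+1}:=\min\{\ell,t_j+\sigma(\gamma(t_j))\}$. Since $\inf_K\sigma>0$, there is a first index $J$ with $t_J=\ell$. Write $P_j:=P(\gamma(t_j))$, $c_j:=\med P_j$, and $\gamma_j:=\gamma|_{[t_j,t_{j+1}]}$. The ball $3P_j$ contains $\gamma_j$, $P_j$ and $P_{j+1}$, and \eqref{eq:median} applies with $B=3P_j$ and $B'=P_j,P_{j+1}$. There are two possibilities.
\begin{itemize}
\item Suppose $\gamma_j\not\subset Z$. Then $\mu(N\cap3P_j)\le\beta\mu(3P_j)$. Take $i$ with $3P_j\subset5B_i$. Then $\gamma$ meets $5B_i$, and $c_j,c_{j+1}\in I_i$. This case occurs for $j=0$ and $j=J-1$, and the corresponding intervals also contain $u(x)$ and $u(y)$, respectively.
\item Suppose $\gamma_j\subset Z$. Then $j<J-1$, so $\gamma_j$ has length $\sigma(\gamma(t_j))$. Since $3P_j$ is not bad,
\[
|c_j-c_{j+1}|\le3\alpha\,\sigma(\gamma(t_j))\inf_{3P_j}w\le3\alpha\int_{\gamma_j}w\chi_Z\,ds.
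\]
\end{itemize}
The closed intervals between consecutive terms of $u(x),c_0,\ldots,c_J,u(y)$ cover $[a,b]$. Each $I_i$ needs to be counted only once in the measure of their union, so
\[
b-a\le\sum_{i\colon\gamma\cap5B_i\ne\emptyset}|I_i|+3\alpha\int_\gamma w\chi_Z\,ds\le\int_\gamma H\,ds.
\]

By \eqref{eq:curve}, in all cases $b-a\le C_1(1+\alpha\eps^\theta)r_0\Phi$, with $C_1$ independent of $\alpha$ and $\eps$. Choose $\alpha:=\max\{3C_1,\Lambda T\}$, and require $\alpha\eps^\theta\le1$. This contradicts \eqref{eq:ba} and proves \eqref{eq:claim}.

\emph{Step 4: iteration.} Starting from a bad ball and applying \eqref{eq:claim} repeatedly, we obtain bad balls $B(x_j,r_j)$, with scale functions $\sigma_j$, such that
\[
d(x_{j+1},x_j)\le\lambda r_j,\qquad r_{j+1}=3\sigma_j(x_{j+1})\le\tfrac3{10}r_j.
\]
The centers converge to a point $z\in W$ with $d(z,x_j)\le2\lambda r_j$ for all $j$. Take a good ball $B(z,R)$ with $R\le Tr_0$, and take $j$ with $Tr_{j+1}<R\le Tr_j$. This ball competes in the definition of $\sigma_j$, whence
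\[
r_{j+1}\ge\tfrac3{10}\big(R-d(x_{j+1},z)\big)>\tfrac3{10}(T-2\lambda)r_{j+1}>r_{j+1}.
\]
This contradiction shows that no ball is bad.

Now let $x,y$ be as in the statement and put $r:=d(x,y)$. By \eqref{eq:median}, the medians on $B(x,r)$ and $B(y,r)$ differ by at most $2\alpha rw(x)$. The medians on $B(x,2^{-j}r)$ and $B(x,2^{-j-1}r)$ differ by at most $\alpha2^{-j}rw(x)$, and they converge to $u(x)$. The same holds at $y$, and summing gives \eqref{eq:Haj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PI}]
Let $u:=\varphi\circ f$, where $\varphi\colon Y\to\R$ is bounded and $1$-Lipschitz. Lemma \ref{lem:majorant} applies to the bounded function $\omega(x,r):=\osc_\eps(u,B(x,r))$. We first show that, with $g$ as in \eqref{eq:g},
\begin{equation}\label{eq:goal}
u\text{ has a representative in }N^{1,p}_{\loc}(\Om)\text{ with }g_u\le Cg\text{ a.e.}
\end{equation}

\emph{Case $q>1$.} Take $q_0$ from (A), fix $s\in(q_0,q)$, and take $\eps$ from Proposition \ref{prop:key}. Then $\cH^{Q-s}(E)=0$. Let $B$ be a ball with $W:=13\lambda B\Subset\Om$. Lemma \ref{lem:majorant}(i) gives functions $\rho_j\to g\chi_W$ in $L^s(X)$ to which the proposition applies. By the weak type estimate, $\cM(\rho_j^s)\to\cM(g^s\chi_W)$ a.e.\ along a subsequence. So \eqref{eq:Haj} holds in $B$ with $w=\cM(g^s\chi_W)^{1/s}$. Since $s<p$, (B) gives a representative with $\|g_u\|_{L^p(B)}\le C\|g\|_{L^p(13\lambda B)}$. Lebesgue's differentiation theorem now yields \eqref{eq:goal}.

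\emph{Case $q=1$.} Let $W\Subset\Om$ be open, and take $\rho$ from Lemma \ref{lem:majorant} with $s=1$. For each $j$, the $5$-covering theorem gives balls $B_i\subset W$ of radii $r_i<1/j$ satisfying the inequality in \eqref{eq:majorant}, such that the balls $\frac1{10}B_i$ are disjoint and the balls $\frac12B_i$ cover $W\setminus E$. Choose closed intervals $I_i$ with $|I_i|<r_i\inf_{B_i}\rho$ and $\mu(B_i\setminus u^{-1}(I_i))\le\eps\mu(B_i)$. Then
\[
\psi_j:=\sum_ir_i^{Q-1}\chi_{I_i}\quad\text{satisfies}\quad\int_\R\psi_j\,dt\le C\int_W\rho\,d\mu.
\]
Let $\Sigma_t:=W\cap\Sigma\{u>t\}$. Let $\Sigma_{t,l}$ consist of those $x\in\Sigma_t\setminus E$ for which both $\{u>t\}$ and $\{u\le t\}$ occupy at least the proportion $c_0/2$ of $B(x,r)$ whenever $r<1/l$ and $B(x,r)\subset W$.

Suppose $j>l$ and $x\in\Sigma_{t,l}\cap\frac12B_i$. Then $B(x,r_i/2)\subset B_i$. If $\eps$ is small enough, it follows that $u^{-1}(I_i)$ meets both $\{u>t\}$ and $\{u\le t\}$, so $t\in I_i$. Hence $\cH^{Q-1}(\Sigma_{t,l})\le C\liminf_j\psi_j(t)$. The same bound holds for the increasing union $\bigcup_l\Sigma_{t,l}=\Sigma_t\setminus E$.

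By approximate continuity, $\Sigma_t\cap E\subset E\cap\{u=t\}$. By $\sigma$-finiteness, this set is $\cH^{Q-1}$-null for all but countably many $t$. Thus (D) and Fatou's lemma give $\|Du\|(W)\le C\int_W\rho\,d\mu$. Letting $\rho\to g$ in $L^1(W)$ and varying $W$, we obtain $\|Du\|\le Cg\,d\mu$. For $p=1$, \eqref{eq:goal} follows from (D). For $p>1$, the Poincar\'e inequality for BV functions gives $\fint_B|u-u_B|\,d\mu\le Cr\fint_{\lambda B}g\,d\mu$. Telescoping yields \eqref{eq:Haj} in $B$ with $w=\cM(g\chi_{13\lambda B})$, and we conclude as in the first case.

Finally, let $\varphi$ be any $1$-Lipschitz function. Then \eqref{eq:goal} holds for the truncations of $u=\varphi\circ f$. On a small ball, all sufficiently high truncations have a common median. They are therefore bounded in $L^p$ by the $(p,p)$-Poincar\'e inequality, which follows from the $q$-Poincar\'e inequality \cite[Section 9.1]{HKST}. So they converge to $u$ in $L^p_{\loc}$, and \eqref{eq:goal} holds for $u$. Now (C) completes the proof.
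\end{proof}

\section{Proof of Theorem \ref{thm:Rn}}

In this section $\Om\subset\R^n$. For an admissible $f\in W^{1,1}_{\loc}(\Om;\R^n)$, there is a set $\Om_0\subset\Om$ of full measure that is a countable union of Borel sets on which $f$ is Lipschitz. The area formula \cite{EG} gives
\begin{equation}\label{eq:area}
\int_A(\psi\circ f)\,|\det\nabla f|\,dx=\int_{f(A)}\psi\,dy
\end{equation}
for Borel sets $A\subset\Om_0$ and Borel functions $\psi\ge0$. In particular, $J_f=|\det\nabla f|$ a.e. Since $f$ is not known to be a homeomorphism, we have to rule out changes in the sign of the determinant.

\begin{lemma}\label{lem:sign}
Let $f\in W^{1,n}_{\loc}(\Om;\R^n)$ be admissible, with $\|\nabla f\|^n\le K|\det\nabla f|$ a.e. Then $f$ agrees a.e.\ with a quasiconformal homeomorphism onto an open set.
\end{lemma}

\begin{proof}
Let $G:=\{x\in\Om_0\colon\det\nabla f(x)\ne0\}$, so that $\nabla f=0$ a.e.\ outside $G$. Fix a ball $B\Subset\Om$ and $\phi\in C_c^\infty(\Om)$ with $\phi=1$ on $B$. For $x\in G$ define
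\[
v(f(x)):=\phi(x)\sgn\det\nabla f(x),\qquad V(f(x)):=\frac{\cof\nabla f(x)\,\nabla\phi(x)}{|\det\nabla f(x)|},
\]
and let $v,V$ vanish outside $f(G)$. By \eqref{eq:area}, $v\in L^n(\R^n)$ and $\int|V|^n\,dy\le K^{n-1}\int|\nabla\phi|^n\,dx$. For $\Psi\in C_c^\infty(\R^n;\R^n)$, the Piola identity gives
\[
\int_\Om\phi\,(\dive\Psi)(f)\det\nabla f\,dx=-\int_\Om\langle\Psi(f),\cof\nabla f\,\nabla\phi\rangle\,dx.
\]
By \eqref{eq:area}, this says that $v\in W^{1,n}(\R^n)$ with $\nabla v=V$. So the mollifications $v_j$ of $v$ satisfy
\[
\int_B|\nabla(v_j\circ f)|^n\,dx\le K\int_{f(B\cap G)}|\nabla v_j|^n\,dy\to K\int_{f(B\cap G)}|V|^n\,dy=0.
\]
The functions $v_j\circ f$ are uniformly bounded, so a subsequence converges a.e.\ in $B$ to a constant. On the other hand, $v_j\to v$ a.e., and \eqref{eq:area} shows that $v_j\circ f\to\sgn\det\nabla f$ a.e.\ in $B\cap G$. Thus the determinant does not change sign in $B$.

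On each such ball, $f$ is therefore a nonconstant quasiregular mapping, up to a reflection and a change on a null set. By Reshetnyak's theorems \cite{Ri}, $f$ agrees a.e.\ with a continuous open mapping $\tilde f$ that takes null sets to null sets. If $A,A'\subset\Om$ are disjoint open sets, the injectivity of $f$ gives $\tilde f(A)\cap\tilde f(A')\subset\tilde f(\{f\ne\tilde f\})$. The left side is open and the right side is null, so the left side is empty. Hence $\tilde f$ is injective.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $n=2$, and let $f\in W^{1,1}_{\loc}(\Om;\R^2)$ be injective and $1$-finely continuous at every point. Then $f$ is continuous.
\end{lemma}

\begin{proof}
Since $f$ is approximately continuous everywhere, it equals its precise representative $\cH^1$-a.e. So $f$ is continuous on almost every line parallel to a coordinate axis \cite[Chapter 4]{EG}. Fix $B(x,R)\subset\Om$. The same reasoning in polar coordinates shows that $f$ is continuous on almost every circle $\partial B(x,r)$, $r<R$, and on almost every open radius of $B(x,R)$. Let $\Gamma$ be the union of these circles and radii. Fix $y_0\in\Gamma$ and $0<\delta<|f(y_0)-f(x)|$.

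There is a $1$-finely open $U\ni x$ with $f(U)\subset B(f(x),\delta)$. For $A\subset\R^2$, the set $\{|y-x|\colon y\in A\}$ has outer measure at most $10\capa_1(A)$ \cite[Section 4]{L1}. Hence $U$ contains one of our circles $S=\partial B(x,r)$ with $r<|y_0-x|$. Let $\Gamma_1$ and $\Gamma_2$ be the parts of $\Gamma$ inside and outside $S$. Each $f(\Gamma_i)$ is path connected and disjoint from the Jordan curve $f(S)$.

Take four of our radii, meeting $S$ at $z_1,z_2,z_3,z_4$ in cyclic order. Join $z_1$ to $z_3$ through $\Gamma_1$, and $z_2$ to $z_4$ through $\Gamma_2$, each time by two radial segments and a circular arc. The images are disjoint arcs whose end points alternate on $f(S)$. So they cannot lie on the same side of $f(S)$. Since $f(y_0)$ is in the exterior of $f(S)$, the set $f(\Gamma_1)$ is in its interior, and thus in $B(f(x),\delta)$. As $\Gamma_1$ has full measure in $B(x,r)$, approximate continuity gives $|f-f(x)|\le\delta$ everywhere in $B(x,r)$.
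\end{proof}

\begin{example}\label{ex:cusp}
Let $n\ge3$ and $\Om=B(0,1/e)$. Take a smooth nonincreasing $\psi$ with $\psi=1$ on $[0,1/2]$ and $\psi=0$ on $[1,\infty)$. For $x\ne0$ let $r:=|x|$ and $t:=1/\log(1/r)$, and let $\theta$ be the angle between $x$ and $e_1$. Define
\[
f(0):=0,\qquad f(x):=\big(t+\psi(\theta/t)\big)\frac{x}{|x|}.
\]
The first factor is strictly increasing in $r$, so $f$ is a bounded Borel injection. It is discontinuous, because $f(re_1)\to e_1$ as $r\to0$. Away from the origin $f$ is smooth, with $\|\nabla f\|\le C/(tr)$ and $\det\nabla f\ge t^{n+1}/r^n$. So $K_f$ is bounded by a constant times a power of $\log(1/r)$, and belongs to $L^s(\Om)$ for all $s<\infty$.

Let $A:=\{x\in\Om\setminus\{0\}\colon\theta\le t\}$. The set $A\cap B(0,r)$ is covered by $C/t$ balls of radius $rt$, so its $1$-capacity is at most $Cr^{n-1}t^{n-2}=o(r^{n-1})$. Thus $U:=\Om\setminus A$ is $1$-finely open. We have $f(U\cap B(0,r))\subset B(0,t)$, while $f(B(0,r))$ contains half of $B(0,t)$. Hence $K_f^{\fine}(0)<\infty$.
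\end{example}

\begin{proof}[Proof of Theorem \ref{thm:Rn}]
If $x\notin E$, there are a $1$-finely open $U\ni x$ and radii $r_j\to0$ such that $\diam f(U\cap B(x,r_j))^n/m(B(x,r_j))$ is bounded. Since $m(B(x,r_j))\to m(\{x\})=0$, the mapping $f$ is $1$-finely continuous at $x$. Thus $f$ is $1$-finely, and hence approximately, continuous everywhere. Theorem \ref{thm:PI} with $q=1$ gives $f\in W^{1,p}_{\loc}(\Om;\R^n)$.

If $p=n$, then by \eqref{eq:concl} we can apply Lemma \ref{lem:sign} on every open $W\Subset\Om$. By approximate continuity, $f$ equals the resulting homeomorphism at every point of $W$. Thus $f$ is a homeomorphism onto an open set, quasiconformal on $W$ with a constant controlled by $\|h\|_{L^\infty(W)}$. This is the meaning of (1) when $h$ is only locally bounded; for $h\in L^\infty(\Om)$ the constant is uniform. At a.e.\ $x$, the mapping $f$ is differentiable with $\det\nabla f(x)\ne0$. There $K_{f,U}(x,r)\to K_f(x)$ for every $U$ of density one at $x$, so $k_f^{\fine}(x)=K_f(x)$.

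Part (2) follows from Lemma \ref{lem:plane} and invariance of domain, and part (3) from Example \ref{ex:cusp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Rn}]
Apply Theorem \ref{thm:PI} with $p=n$ and $E=\emptyset$, and then Lemma \ref{lem:sign}.
\end{proof}

\section{Proof of Theorem \ref{thm:noPI}}

In the absence of a Poincar\'e inequality we use the fact that the sets $U$ contain the center of the ball. This lets us apply the covering theorem on the graph of $f$. We normalize the content $\cH^1_\infty$ as an infimum of sums of diameters.

\begin{lemma}\label{lem:graph}
Let $f$ be continuous on an open set $W$, let $A\subset W$ and $\delta>0$, and let $\rho\ge0$ be a Borel function on $X$. Suppose that for each $x\in A$ there are $0<r_x<\delta$ and a measurable set $D_x$ such that $x\in D_x\subset B(x,r_x)\subset W$ and
\[
\mu(D_x)\ge\tfrac12\mu(B(x,r_x)),\qquad\diam f(D_x)<r_x\inf_{B(x,r_x)}\rho.
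\]
Then there is a Borel function $G\ge0$, vanishing outside $\bigcup_xB(x,6r_x)$, such that
\begin{equation}\label{eq:Gdual}
\int_XG\phi\,d\mu\le C\int_X\rho\,\cM\phi\,d\mu\quad\text{for all measurable }\phi\ge0,
\end{equation}
and such that every rectifiable curve $\gamma$ in $W$ with $\diam\gamma>12\delta$ satisfies
\begin{equation}\label{eq:content}
\cH^1_\infty(f(\gamma\cap A))\le\int_\gamma G\,ds.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in A$ choose $l(x)\in\mathbb Z$ with $\diam f(D_x)<2^{l(x)}r_x$ and $\rho\ge2^{l(x)-1}$ on $B(x,r_x)$. For each $l$, consider on $W$ the metric
\[
d_l(x,y):=\max\{d(x,y),\,2^{-l}d_Y(f(x),f(y))\}.
\]
If $l(x)=l$, then $D_x$ lies in the $d_l$-ball with center $x$ and radius $r_x$. Apply the $5$-covering theorem to these balls. We get countably many points $x_{l,i}$, with radii $r_{l,i}$ and sets $D_{l,i}$, such that the $d_l$-balls with centers $x_{l,i}$ and radii $5r_{l,i}$ cover $\{x\in A\colon l(x)=l\}$. For fixed $l$ the sets $D_{l,i}$ are disjoint, so
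\[
\sum_{l,i}2^l\chi_{D_{l,i}}\le\sum_l2^l\chi_{\{\rho\ge2^{l-1}\}}\le4\rho.
\]
By \eqref{eq:dual}, the function $G:=10\sum_{l,i}2^l\chi_{B(x_{l,i},6r_{l,i})}$ satisfies \eqref{eq:Gdual}. Each enlarged $d_l$-ball lies in $B(x_{l,i},5r_{l,i})$, and its image has diameter at most $10\cdot2^lr_{l,i}$. If $\gamma$ meets it, then $\gamma$ has length at least $r_{l,i}$ in $B(x_{l,i},6r_{l,i})$. This gives \eqref{eq:content}.
\end{proof}

Suppose the lemma yields functions $G_j$ for a fixed set $A$ and for $\delta_j\to0$, and that $G_j\to G$ weakly in $L^p$. By the lemmas of Mazur and Fuglede \cite{HKST}, the limit $G$ then satisfies \eqref{eq:content} for $p$-a.e.\ curve in $W$.

\begin{proof}[Proof of Theorem \ref{thm:noPI}]
It suffices to prove the theorem with $h$ replaced by $h+\eta$ for each $\eta>0$, so we may assume that $k<h$ a.e. For each $x$, choose $U_x\ni x$ of density one at $x$ so that the lower limit of $K_{f,U_x}(x,r)$ is finite for $x\notin E$ and less than $h(x)$ for a.e.\ $x$. If $p=Q$, require this of the upper limit. Fix an open $W\Subset\Om$ and put $\omega(x,r):=\diam f(U_x\cap B(x,r))$ for $B(x,r)\subset W$.

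\emph{Case $p<Q$.} Since $f$ is uniformly continuous on $W$, Lemma \ref{lem:majorant}(ii) with $s=p$ gives $\rho$, arbitrarily close to $g\chi_W$ in $L^p$, that satisfies \eqref{eq:majorant} in all of $W$. Lemma \ref{lem:graph} with $A=W$ and $\delta=1/j$ gives functions $G_j$. By \eqref{eq:Gdual}, $\|G_j\|_{L^p}\le C\|\rho\|_{L^p}$.

If $p=1$, the $G_j$ are also equi-integrable. Indeed, $\int_FG_j\,d\mu\le C\int\rho\,\cM\chi_F\,d\mu$, where $\cM\chi_F\le1$ and $\cM\chi_F\to0$ in measure as $\mu(F)\to0$. The $G_j$ vanish outside a fixed bounded set. So for every $p$, a subsequence converges weakly in $L^p$ to some $G$.

As $f(\gamma)$ is connected, $\diam f(\gamma)\le\cH^1_\infty(f(\gamma))$. Thus $G$ is a $p$-weak upper gradient of $f$ in $W$. Letting $\rho\to g\chi_W$, we obtain $\|g_f\|_{L^p(W)}\le C\|g\|_{L^p(W)}$. Since $W$ is arbitrary, \eqref{eq:concl} follows.

\emph{Case $p=Q$.} As in the first paragraph of the proof of Lemma \ref{lem:majorant}, there is $\rho$, arbitrarily close to $g\chi_W$ in $L^Q$, that satisfies \eqref{eq:majorant} outside a null set $N\subset W$. The preceding argument applies with $A=W\setminus N$. It remains to show that $\cH^1_\infty(f(\gamma\cap N))=0$ for $Q$-a.e.\ curve $\gamma$.

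The set $E$ is countable. The set $N\setminus E$ is the union of the sets $N_l$, $l\in\N$, of those of its points $x$ for which
\[
\omega(x,r)^Q<l\,m(B(x,r))\quad\text{and}\quad\mu(U_x\cap B(x,r))\ge\tfrac12\mu(B(x,r))
\]
whenever $r<1/l$ and $B(x,r)\subset W$. Fix $l$. For $j>l$ take an open set $V_j$ with $N\subset V_j\subset W$ and $\mu(V_j)<1/j$. For $y\in V_j$ define
\[
r(y):=\tfrac1{10}\min\{1/j,\dist(y,X\setminus V_j)\},\qquad\rho_j(y):=\frac{2\big(l\,m(B(y,3r(y)))\big)^{1/Q}}{r(y)},
\]
and let $\rho_j=0$ elsewhere. Since $r(\cdot)$ is $\frac1{10}$-Lipschitz, Lemma \ref{lem:graph} applies with $A=N_l$, $r_x=r(x)$, $\delta=1/j$ and $\rho_j$. Also $r(z)$ and $r(y)$ are comparable when $d(y,z)<3r(y)$, so Fubini's theorem gives $\int\rho_j^Q\,d\mu\le Cl\,m(W)$. The resulting functions $G_j$ are bounded in $L^Q$ and vanish outside $V_j$, so they converge weakly to zero. Hence $\cH^1_\infty(f(\gamma\cap N_l))=0$ for $Q$-a.e.\ $\gamma$, as required.
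\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

The space $X$ will be a bundle of segments, pinched at a sequence of very narrow necks. As in the examples of Koskela--Wildrick \cite{KW}, the mapping has a singular part along the segments. Here there is no exceptional set, because each neck has an image of relatively large measure, and this measure is shared by many balls of different sizes that barely reach the neck.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
In this proof, $C$ depends only on $Q$. Let $\vartheta:=2^{-1/(Q-1)}$ and $\mathcal R:=\{1,\vartheta,\vartheta^2,\ldots\}$. Equip $\mathcal C:=\{0,1\}^\N$ with the uniform product measure $\pi$ and the ultrametric $|c-c'|:=\vartheta^i$, where $i$ is the length of the longest common initial segment. For $\varrho\in\mathcal R$, the closed ball $D(c,\varrho)$ has measure $\varrho^{Q-1}$.

\emph{Step 1: the necks.} Let $\eta:=1/(4Q)$, $b_0:=\kappa_0:=1$, and $Z_1:=\{0\}$. Given a finite set $Z_j$, we choose $b_j\in\mathcal R$ and put
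\[
L_j:=\lceil b_j^{2\eta-1}\rceil,\quad\kappa_j:=\exp(-b_j^{\eta-1}),\quad Z_{j+1}:=\{z+b_j^l\colon z\in Z_j,\ 2\le l\le L_j+1\}.
\]
We take $b_j$ so small that the points of $Z_j$ are at least $10b_j$ apart and
\begin{equation}\label{eq:param}
b_j\le\frac{\kappa_{j-1}b_{j-1}}{100},\qquad2b_j^\eta\,\#Z_j\le2^{-j}b_{j-1},\qquad\kappa_j^{1/2}\le b_j^{L_j+1}.
\end{equation}
The last condition can be met since $b^{2\eta-1}\log(1/b)=o(b^{\eta-1})$ as $b\to0$.

Let $S$ be the compact set of all sums $\sum_{j\ge1}b_j^{l_j}$ with $2\le l_j\le L_j+1$. Let $\tau$ be the law of this sum when the $l_j$ are independent and uniformly distributed. For each $j$, the set $S$ is covered by the disjoint intervals $[z,z+b_j]$, $z\in Z_j$, each of $\tau$-measure $1/\#Z_j$. So $|S|=0$ and $\tau$ has no atoms.

On $[-1,1]$ define
\[
\ell_j(s):=\kappa_j+\frac{\dist(s,Z_j)}{b_j},\qquad w_j:=\min\{1,\ell_1,\ldots,\ell_j\},\qquad w:=\inf_jw_j,
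\]
with $w_0:=1$. Then $w_j\ge\kappa_j$, and $w_j$ is $b_j^{-1}$-Lipschitz. Each $s\notin S$ has a neighborhood in which $w=w_j$ for all large $j$. By \eqref{eq:param},
\[
\int_{\{\ell_i<1\}}\frac{ds}{\ell_i}\le2b_i\,\#Z_i\log\frac1{\kappa_i}\le2^{-i}b_{i-1}.
\]
Summing over $i>j$, we get for every interval $I\subset[-1,1]$ and every $j\ge0$ that
\begin{equation}\label{eq:tail}
\int_I\frac{ds}w\le\int_I\frac{ds}{w_j}+b_j.
\end{equation}
In particular, $1/w$ is integrable.

\emph{Step 2: the space $X$.} Put $\xi(s,0):=0$, and $\xi(s,\varrho):=\varrho\,w_j(s)$ for $b_{j+1}<\varrho\le b_j$. The function $\xi$ is nondecreasing in $\varrho$ and $1$-Lipschitz in $s$. On $X:=[-1,1]\times\mathcal C$ define
\begin{gather*}
d((s,c),(s',c')):=\max\{|s-s'|,\ \xi(s,|c-c'|),\ \xi(s',|c-c'|)\},\\
d\mu:=w(s)^{Q-1}\,ds\,d\pi(c).
\end{gather*}
To check that $d(x,x'')\le d(x,x')+d(x',x'')$, we may assume by symmetry and the ultrametric inequality that $|c-c''|\le|c-c'|$. Then $\xi(s,|c-c''|)\le d(x,x')$ and $\xi(s'',|c-c''|)\le d(x,x')+|s'-s''|$, as needed. The metric $d$ induces the product topology, so $X$ is compact.

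We show that $\mu$ is Ahlfors $Q$-regular. Let $x=(s,c)$ and $0<r\le1$, and put $I_r:=(s-r,s+r)\cap[-1,1]$. Let $\varrho$ be the largest element of $\mathcal R$ with $\xi(s,\varrho)<r$. Then
\[
B(x,r)\subset I_r\times D(c,\varrho)\subset B(x,2r),\qquad\mu(I_r\times D(c,\varrho))=\int_{I_r}(\varrho w)^{Q-1}\,ds'.
\]
On $I_r$ we have $\varrho w\le\xi(\cdot,\varrho)\le2r$, which gives the upper bound.

For the lower bound, note that $\varrho<1$. Put $\varrho':=\varrho/\vartheta$ and $v:=r/(2\varrho')$, and take $j$ with $b_{j+1}<\varrho'\le b_j$. Since $\xi(s,\varrho')\ge r$, we have $w_j\ge v$ on $I_{r/2}$. Also $v\le1/2$ and $vb_{j+1}\le r/2$. If $s'\in I_{r/2}$ and $w(s')<v/100$, then $\dist(s',Z_i)<vb_i/100$ for some $i>j$. By the separation of $Z_{j+1}$ and \eqref{eq:param}, the set of such $s'$ has measure at most
\[
\frac{2vb_{j+1}}{100}\Big(1+\frac r{5b_{j+1}}\Big)+\sum_{i\ge j+2}\frac{2vb_i\,\#Z_i}{100}<\frac r4.
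\]
Thus $\varrho w\ge\vartheta r/200$ on a subset of $I_r$ of measure at least $r/4$. This gives the lower bound.

\emph{Step 3: the mapping.} Let
\[
F(s):=\int_{-1}^s\frac{ds'}{w(s')}+\tau([-1,s]),\qquad Y:=[0,F(1)]\times\mathcal C,\qquad f(s,c):=(F(s),c).
\]
With the maximum metric and the product measure, $Y$ is compact and Ahlfors $Q$-regular, and $f$ is a homeomorphism.

Suppose that $f$ agrees a.e.\ with a mapping that has an upper gradient $G\in L^Q(X)$. The curves $s\mapsto(s,c)$ are isometric embeddings, and for $\pi$-a.e.\ $c$,
\[
\int_{-1}^1G(s,c)\,ds\le\Big(\int_{-1}^1G(s,c)^Qw^{Q-1}\,ds\Big)^{1/Q}\Big(\int_{-1}^1\frac{ds}w\Big)^{(Q-1)/Q}<\infty.
\]
By Fubini's theorem, for some such $c$ we have $F(s_2)-F(s_1)\le\int_{s_1}^{s_2}G(s,c)\,ds$ for a.e.\ $s_1<s_2$. Then $F$ is absolutely continuous, which contradicts the singularity of $\tau$.

\emph{Step 4: the distortion.} Let $x=(s,c)$. If $s\notin S$, then $d_Y(f(x),f(x'))/d(x,x')\to1/w(s)$ as $x'\to x$. So for small $r$, the set $f(B(x,r))$ lies between the balls about $f(x)$ of radii $r/(2w(s))$ and $2r/w(s)$. Taking $U=X$, we get $k_f^{\ap}(x)\le C$.

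Now let $s=\sum_ib_i^{l_i}\in S$. Put $z_j:=\sum_{i<j}b_i^{l_i}\in Z_j$ and $a_j:=s-z_j=d(x,(z_j,c))$. Remove a sequence of closed balls by setting
\[
U:=X\setminus\bigcup_j\overline B\big((z_j,c),3b_ja_j\big).
\]
Then $x\in U$. Only the removed balls with $a_j<2r$ can meet $B(x,r)$, and their total measure is at most $Cr^Q\sum_{a_j<2r}b_j^Q=o(r^Q)$. So $U$ has density one at $x$.

Fix $j$, write $b,z,a,l$ for $b_j,z_j,a_j,l_j$, and let $r:=(1+2b)a$. By \eqref{eq:param},
\[
b_{j+1}\le\kappa_j\le\kappa_j^{1/2}\le b^{L_j+1}\le b^l\le a\le2b^l,\qquad r\le3a\le6b^2\le b\kappa_{j-1}.
\]
Consequently $\xi(s',b)\le ba+|s'-z|$ for all $s'$, and $\xi(s,\varrho)>r$ for all $\varrho>b$. The first of these bounds shows that $B(x,r)\supset[z,s]\times D(c,b)$. Hence
\begin{equation}\label{eq:mass}
m(B(x,r))\ge b^{Q-1}\int_0^a\frac{dt}{\kappa_j+t/b}\ge\tfrac12b^Q\log\frac1{\kappa_j}=\tfrac12b^{Q-1+\eta}.
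\end{equation}
It also shows that the $j$th removed ball contains $[z-2ba,z+2ba]\times D(c,b)$. Together with the second bound, this gives
\[
U\cap B(x,r)\subset I\times D(c,b),\qquad I:=(z+2ba,\,z+3a).
\]
Among the intervals $[z',z'+b_{j+1}]$ with $z'\in Z_{j+1}$, only the one with $z'=z+b^l$ meets $I$. Therefore $\tau(I)\le1/L_j\le b^{1-2\eta}$. On $I$ we have $1/w_j(s')\le1/\kappa_{j-1}+b/(s'-z)$. So \eqref{eq:tail} gives $\int_Iw^{-1}\,ds'\le2b+b\log(3/(2b))$. It follows that
\[
\diam f(U\cap B(x,r))\le Cb^{1-2\eta}.
\]
Combining this with \eqref{eq:mass}, we obtain
\[
K_{f,U}(x,r)^{Q-1}\le Cb_j^{1-(2Q+1)\eta}\le Cb_j^{1/4}.
\]
Letting $j\to\infty$ gives $k_f^{\ap}(x)=0$.
\end{proof}

Two questions remain open here. We have not determined the largest $\eps(n)$ for which Corollary \ref{cor:Rn} holds. Also, the space in Theorem \ref{thm:counter} is disconnected. We do not know whether such an example can support a Poincar\'e inequality; by Theorem \ref{thm:PI}, its exponent would have to exceed $Q$.

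\end{document}
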